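\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{\textbf{THEOREM}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{proposition}[theorem]{\textsc{Proposition}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Quasispheres and level sets of chain distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} Primary 30L10, Secondary 30C65, 28A75.}

\begin{abstract}
Using a coarea inequality for chain distances, we give a short proof of the theorem of Lohvansuu, Rajala and Rasimus that the quasispheres are exactly the linearly locally connected metric two-spheres with a weak metric doubling measure. As in the original proof, the parametrization comes from the Bonk--Kleiner theorem. The recursive construction used to reach that theorem is replaced by one estimate for level sets.
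\end{abstract}
\maketitle

\section{Introduction}

Let $\ph\colon (X,d)\to (Y,d')$ be a homeomorphism of metric spaces. One calls $\ph$ \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
\frac{d'(\ph(x),\ph(y))}{d'(\ph(x),\ph(z))}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right)
\quad\text{whenever } x,y,z\in X,\ x\ne z.
\]
The study of these maps in metric spaces goes back to Tukia and V\"ais\"al\"a \cite{TV}. A space that admits such a map onto the unit sphere $\Ss^2\subset\R^3$ is a \emph{quasisphere}. The need to recognize quasispheres arises in geometric group theory and in complex dynamics, see the survey \cite{Nt}. The basic criterion is due to Bonk and Kleiner; the terms in it are explained in Section \ref{sec:prel}.

\begin{theorem}[\cite{BK}, Theorem 1.1 and Section 2]\label{BK}
Every Ahlfors $2$-regular, linearly locally connected metric space homeomorphic to $\Ss^2$ is a quasisphere.
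\end{theorem}

A fractal sphere need not be $2$-regular, but one may try to make it so by changing the metric. Following David and Semmes \cite{DS}, a doubling measure $\mu$ is a \emph{metric doubling measure} of dimension $2$ if $\mu(B(x,d(x,y)))^{1/2}$ is comparable to a metric. A candidate $q$ for this metric is obtained by summing the same quantity along fine chains. Lohvansuu, Rajala and Rasimus assume only the lower bound for $q$, call $\mu$ a \emph{weak metric doubling measure} when it holds, and prove the following.

\begin{theorem}[\cite{LRR}, Theorem 1.2]\label{main}
For a metric space $(X,d)$ homeomorphic to $\Ss^2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a quasisphere;
\item[(ii)] $X$ is linearly locally connected, and there is a weak metric doubling measure of dimension $2$ on $X$.
\end{enumerate}
\end{theorem}

The work lies in proving the missing upper bound for $q$, after which Theorem \ref{BK} applies to $(X,q)$. In \cite[Sections 4 and 5]{LRR} this is done by constructing short chains. A discrete coarea argument gives a short separating chain in each small annulus. The resulting continua are sorted by nesting and joined into connected networks, and networks at successive scales are then linked to reach two given points. The only other proof of the bound that we know of, by Rajala and Rasimus \cite[Section 4]{RR} for finitely connected surfaces, follows the same plan.

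In this paper we prove the bound without any of these constructions. We apply the coarea argument to the very function that is to be estimated, namely the chain distance from a point $x$ with a fixed step size. Its level sets separate $x$ from $y$. Those that stay away from both points are long by hypothesis, and the coarea inequality leaves room for only a short interval of long level sets. The remaining levels are absorbed into the left side of the estimate.

The reduction to Theorem \ref{BK}, and the idea of combining a coarea estimate with separation in $\Ss^2$, are taken from \cite{LRR}. The use of a chain distance as a test function is borrowed from Semmes's proof that a Poincar\'e inequality implies quasiconvexity, see \cite[Section 17]{Ch}. For quasiconvexity of Ahlfors regular manifolds, which is the model for the upper bound, see \cite{Se}, \cite{Wi}. Besides Theorem \ref{BK}, we quote only elementary properties of quasisymmetric maps and two textbook facts about continua.

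\section{Preliminaries}\label{sec:prel}

Throughout, $(X,d)$ is a metric space homeomorphic to $\Ss^2$, and $B(x,r)=\{y: d(x,y)<r\}$. Given $\la\ge1$, the space is \emph{$\la$-linearly locally connected} (LLC) if for every ball $B(x,r)$, each pair of points of $B(x,r)$ lies in a continuum contained in $B(x,\la r)$, and each pair of points outside $B(x,r)$ lies in a continuum disjoint from $B(x,r/\la)$. Quasisymmetric maps preserve the class of LLC spaces \cite[Theorems 4.4 and 4.5]{Va}, and their inverses and compositions are quasisymmetric \cite[Proposition 10.6]{He}.

\medskip

A \emph{doubling measure} is a nonzero Radon measure $\mu$ satisfying
\[
\mu(B(x,2r))\le C_D\,\mu(B(x,r))\quad\text{for all } x\in X,\ r>0,
\]
with some constant $C_D$. All balls then have positive measure. A space is \emph{Ahlfors $2$-regular} if it has a Radon measure for which balls of radius $r$ have measure comparable to $r^2$, uniformly for all $r$ less than the diameter.

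\medskip

For a doubling measure $\mu$ we write
\[
\rho(x,y)=\mu\big(B(x,d(x,y))\cup B(y,d(x,y))\big)^{1/2}.
\]
Thus $\rho$ is symmetric, $\rho(x,x)=0$, and with $r=d(x,y)$,
\begin{equation}\label{rho}
\mu(B(x,r))\le\rho(x,y)^2\le\mu(B(x,2r))\le C_D\,\mu(B(x,r)).
\end{equation}
A \emph{$\delta$-chain} from $x$ to $y$ is a sequence $x=x_0,x_1,\dots,x_m=y$ whose steps $d(x_{j-1},x_j)$ are at most $\delta$. Taking the infimum over all such chains, we define the \emph{chain distance}
\[
q^\delta(x,y)=\inf\sum_{j=1}^m\rho(x_{j-1},x_j).
\]
It is symmetric and satisfies the triangle inequality, and it is finite because $X$ is connected. The chain with one step shows that
\begin{equation}\label{step}
q^\delta(x,y)\le\rho(x,y)\quad\text{if } d(x,y)\le\delta.
\end{equation}
As $\delta$ decreases to $0$, the numbers $q^\delta(x,y)$ increase to a limit $q(x,y)\in[0,\infty]$. As in \cite{LRR}, we call $\mu$ a \emph{weak metric doubling measure} (of dimension $2$) if for some constant $C_W\ge 1$,
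\begin{equation}\label{weak}
\rho(x,y)\le C_W\,q(x,y)\quad\text{for all } x,y\in X.
\end{equation}

\section{Proof of Theorem \ref{main}}

We first deduce the theorem from the reverse of \eqref{weak}. This inequality is \cite[Proposition 3.1]{LRR}, and its new proof occupies Sections \ref{sec:level} and \ref{sec:proof}.

\begin{proposition}\label{upper}
If $X$ is $\la$-LLC and $\mu$ is a weak metric doubling measure on $X$, then
\[
q(x,y)\le C_S\,\rho(x,y)\quad\text{for all } x,y\in X,
\]
where $C_S$ depends only on $\la$, $C_D$ and $C_W$.
\end{proposition}

The standard growth bounds for doubling measures (cf.\ \cite[Chapter 13]{He}) will be used in the following form.

\begin{lemma}\label{growth}
For every doubling measure on $X$ there is a homeomorphism $\eta_0$ of $[0,\infty)$, depending only on $C_D$, such that
\[
\rho(x,y)\le\eta_0\left(\frac{d(x,y)}{d(x,z)}\right)\rho(x,z)\quad\text{whenever } x\ne z.
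\]
In particular, $\rho(x,y)\to0$ as $y\to x$.
\end{lemma}

\begin{proof}
Let $R=d(x,z)$. By \eqref{rho} it is enough to show that
\[
\mu(B(x,tR))\le C\max\{t^\alpha,t^\beta\}\,\mu(B(x,R))\quad\text{for all } t>0,
\]
with $C,\alpha,\beta>0$ depending only on $C_D$. For $t\ge1$, iterate the doubling condition. If $0<3r\le R$, connectedness gives a point $w$ with $d(x,w)=2r$. Then $B(w,r)\subset B(x,3r)\setminus B(x,r)$ and $B(x,r)\subset B(w,4r)$, so $\mu(B(x,3r))\ge(1+C_D^{-2})\mu(B(x,r))$. Iterating this settles the case $t<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). By \eqref{weak} and Proposition \ref{upper}, $q$ is a metric comparable to $\rho$. By Lemma \ref{growth}, the identity $(X,d)\to(X,q)$ is continuous, hence a homeomorphism by compactness, and it is quasisymmetric with $\eta=C_SC_W\eta_0$. In particular $(X,q)$ is LLC.

Consider a $q$-ball $B_q(x,R)$ with $0<R<\diam(X,q)$. Let $y$ maximize $d(x,\cdot)$ on $\{q(x,\cdot)\le R\}$, and let $z$ minimize $d(x,\cdot)$ on $\{q(x,\cdot)\ge R/2\}$. Both sets are compact and nonempty, and $y\neq x$ because $x$ is not isolated. Then
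\[
B(x,d(x,z))\subset B_q(x,R)\subset B(x,2d(x,y)),
\]
and \eqref{rho} gives
\[
\frac{R^2}{4C_DC_S^2}\le\frac{\rho(x,z)^2}{C_D}\le\mu(B_q(x,R))\le C_D\,\rho(x,y)^2\le C_DC_W^2R^2.
\]
So $(X,q)$ is Ahlfors $2$-regular. It is a quasisphere by Theorem \ref{BK}, and therefore so is $(X,d)$.

Conversely, let $\ph\colon X\to\Ss^2$ be $\eta$-quasisymmetric. Then $X$ is LLC because $\Ss^2$ is. Let $\mu(E)$ be the area of $\ph(E)$. For $x\ne y$ put $r=d(x,y)$ and $s=|\ph(x)-\ph(y)|$. By quasisymmetry, $\ph(B(x,r))$ contains $B(\ph(x),s/\eta(1))$, and $\ph(B(x,2r))$ is contained in $B(\ph(x),\eta(2)s)$. A ball of chordal radius $t$ in $\Ss^2$ has area $\pi\min\{t,2\}^2$, so
\[
\pi s^2/\eta(1)^2\le\mu(B(x,r))\le\rho(x,y)^2\le\mu(B(x,2r))\le\pi\eta(2)^2s^2.
\]
It follows that $\mu$ is doubling, since by connectedness $B(x,r)=X$ whenever $r>0$ is not of the form $d(x,y)$. Applying the lower bound for $\rho$ to each step of a chain and using the triangle inequality in $\R^3$, we also get
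\[
q(x,y)\ge\frac{\sqrt\pi\,s}{\eta(1)}\ge\frac{\rho(x,y)}{\eta(1)\eta(2)},
\]
which is \eqref{weak}.
\end{proof}

\section{Continua in level sets}\label{sec:level}

Our first lemma limits the number of level sets that can contain large continua. It is a version of Eilenberg's coarea inequality (cf.\ \cite[2.10.25]{Fe}), and the classical covering argument proves it.

\begin{lemma}\label{coarea}
Let $\mu$ be doubling, let $\delta,\ell>0$, and let $f\colon X\to\R$ satisfy $|f(u)-f(v)|\le\rho(u,v)$ whenever $d(u,v)\le\delta$. Suppose that for each $t$ in an interval $I$ there is a continuum in $f^{-1}(t)\cap B(x,R)$ containing points $a,b$ with $q(a,b)\ge\ell$. Then the length $|I|$ of $I$ satisfies
\[
\ell\,|I|\le4C_D^3\,\mu(B(x,2R)).
\]
\end{lemma}

\begin{proof}
Given $0<\e<\min\{\delta,R\}$, let $N$ be a maximal subset of $B(x,R)$ whose points have mutual distances at least $\e$. It is finite by compactness. For $v\in N$ put $w_v=\mu(B(v,4\e))^{1/2}$. By \eqref{rho},
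\begin{equation}\label{weight}
\rho(u,v)\le w_v\quad\text{if } d(u,v)\le2\e.
\end{equation}
Define
\[
N(t)=\{v\in N:|t-f(v)|\le w_v\},\qquad L_\e(t)=\sum_{v\in N(t)}w_v.
\]
The balls $B(v,\e/2)$, $v\in N$, are disjoint subsets of $B(x,2R)$, so the step function $L_\e$ satisfies
\begin{equation}\label{integral}
\int_\R L_\e(t)\,dt=2\sum_{v\in N}w_v^2\le2C_D^3\,\mu(B(x,2R)).
\end{equation}

Fix $t\in I$, together with a continuum $K$ and points $a,b\in K$ as in the statement. Each $u\in K$ lies in some $B(v,\e)$ with $v\in N$, and then $|t-f(v)|\le\rho(u,v)\le w_v$. Hence the balls $B(v,\e)$ with $v\in N(t)$ cover $K$. As $K$ is connected, there are distinct $v_1,\dots,v_m\in N(t)$ such that $a,v_1,\dots,v_m,b$ is a $2\e$-chain. By \eqref{weight},
\[
q^{2\e}(a,b)\le w_{v_1}+\sum_{j=1}^m w_{v_j}\le2L_\e(t).
\]
Since $a$ and $b$ do not depend on $\e$, we obtain $\ell\le2\liminf_{n\to\infty}L_{1/n}(t)$ for every $t\in I$. Fatou's lemma and \eqref{integral} finish the proof.
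\end{proof}

Next we find the continua. A closed set $F$ \emph{separates} $x$ and $y$ if they lie in different components of $X\setminus F$. We need two classical facts.
\begin{enumerate}
\item[(A)] If a closed subset of $\Ss^2$ separates two points, then so does one of its components \cite[Theorem V.14.3]{Ne}.
\item[(B)] If a continuum $K$ contains $a$ and is not contained in $B(a,s)$, where $s>0$, then the component of $a$ in $K\cap\overline{B(a,s)}$ contains a point at distance $s$ from $a$. This is the boundary bumping theorem \cite[Theorem 5.4]{Na}.
\end{enumerate}

\begin{lemma}\label{continuum}
Let $X$ be $\la$-LLC, $r=d(x,y)>0$ and $0<\theta<1$. If a closed set $F$ separates $x$ and $y$ and misses $B(x,\theta r)\cup B(y,\theta r)$, then some continuum in $F\cap B(x,3\la r)$ contains points $a,b$ with $d(a,b)=\theta r/\la$.
\end{lemma}

\begin{proof}
By (A), some component $K$ of $F$ meets every continuum that contains $x$ and $y$. The first LLC condition gives such a continuum in $B(x,2\la r)$, so there is a point $a\in K\cap B(x,2\la r)$. Since $x,y\notin B(a,\theta r)$, the second LLC condition gives such a continuum outside $B(a,\theta r/\la)$, so $K\not\subset B(a,\theta r/\la)$. Now apply (B) with $s=\theta r/\la$, and note that $\overline{B(a,s)}\subset B(x,3\la r)$.
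\end{proof}

\section{Proof of Proposition \ref{upper}}\label{sec:proof}

Choose $\theta\in(0,1)$ with $\eta_0(\theta)\le1/4$ and an integer $k$ with $2^k\ge9\la^2/\theta$, both depending only on $\la$ and $C_D$. Fix $\delta>0$ and let
\[
M=\sup_{x\ne y}\frac{q^\delta(x,y)}{\rho(x,y)}.
\]
We have to bound $M$ independently of $\delta$.

First, $M$ is finite. By \eqref{step}, Lemma \ref{growth} and the triangle inequality, $q^\delta$ is continuous on $X\times X$, hence bounded. If $d(x,y)\le\delta$, the quotient is at most $1$. If $d(x,y)>\delta$, then $\rho(x,y)^2\ge C_D^{-n}\mu(X)$, where $n\ge 1$ is an integer with $2^n\delta>\diam X$.

Now fix $x\ne y$ and put
\[
r=d(x,y),\qquad f=q^\delta(x,\cdot),\qquad h=\tfrac14M\rho(x,y).
\]
By Lemma \ref{growth} and the choice of $\theta$, we have $q^\delta(x,\cdot)\le h$ on $B(x,\theta r)$ and $q^\delta(y,\cdot)\le h$ on $B(y,\theta r)$. Thus
\[
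f\le h\ \text{ on } B(x,\theta r),\qquad f\ge f(y)-h\ \text{ on } B(y,\theta r).
\]
Let $I=\{t:h<t<f(y)-h\}$, which may be empty. For $t\in I$ the closed set $f^{-1}(t)$ separates $x$ and $y$ and misses both balls. Lemma \ref{continuum} gives a continuum in $f^{-1}(t)\cap B(x,3\la r)$ containing points $a,b$ with $d(a,b)=\theta r/\la$.

Write $V=\mu(B(x,6\la r))$. Since $B(x,6\la r)\subset B(a,9\la r)\subset B(a,2^kd(a,b))$, the doubling condition and \eqref{weak} give
\[
V\le C_D^k\,\rho(a,b)^2\le C_D^kC_W^2\,q(a,b)^2.
\]
Moreover, $|f(u)-f(v)|\le q^\delta(u,v)\le\rho(u,v)$ when $d(u,v)\le\delta$. So Lemma \ref{coarea} applies with $R=3\la r$ and $\ell=C_W^{-1}C_D^{-k/2}V^{1/2}$. As $2^k\ge6\la$, we also have $V\le C_D^k\rho(x,y)^2$, and therefore
\[
q^\delta(x,y)-\tfrac12M\rho(x,y)\le|I|\le\frac{4C_D^3V}{\ell}\le4C_WC_D^{k+3}\rho(x,y).
\]
Dividing by $\rho(x,y)$ and taking the supremum over $x\ne y$ yields
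\[
M\le\tfrac12M+4C_WC_D^{k+3}.
\]
Since $M$ is finite, $M\le8C_WC_D^{k+3}$. Letting $\delta\to0$ proves the proposition with $C_S=8C_WC_D^{k+3}$. \qed

\section{Concluding remarks}

Two step sizes appear in the proof. The step $\delta$ in the definition of $f$ stays fixed, while the step $\e$ used to measure its level sets tends to zero. For this reason \eqref{weak} is needed only as stated, one pair of points at a time, and no uniform version for small positive step sizes, such as \cite[Lemma 4.1]{LRR}, is required.

The dimension $2$ enters the proof of Proposition \ref{upper} through \eqref{integral}. Each ball contributes its weight $w_v$ to an interval of levels of length $2w_v$, and the squares $w_v^2$ add up like the measure. The topology of the sphere enters that proof only through compactness, connectedness and (A).

Finally, we have not reproved Theorem \ref{BK}, and we use it exactly as it is used in \cite{LRR}. Any proof of Theorem \ref{main} gives Theorem \ref{BK} as a special case: for an Ahlfors $2$-regular measure, $\rho$ is comparable to $d$, and \eqref{weak} follows from the triangle inequality.

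\begin{thebibliography}{99}

\bibitem{BK} M.~Bonk and B.~Kleiner, \emph{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. \textbf{150} (2002), 127--183.

\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{DS} G.~David and S.~Semmes, \emph{Strong $A_\infty$ weights, Sobolev inequalities and quasiconformal mappings}, in: Analysis and partial differential equations, Lecture Notes in Pure and Appl. Math. \textbf{122}, Dekker, 1990, 101--111.

\bibitem{Fe} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{LRR} A.~Lohvansuu, K.~Rajala and M.~Rasimus, \emph{Quasispheres and metric doubling measures}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2973--2984; arXiv:1701.06345.

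\bibitem{Na} S.~B.~Nadler, Jr., \emph{Continuum theory: an introduction}, Dekker, 1992.

\bibitem{Ne} M.~H.~A.~Newman, \emph{Elements of the topology of plane sets of points}, second edition, Cambridge University Press, 1951.

\bibitem{Nt} D.~Ntalampekos, \emph{Uniformization of metric surfaces: A survey}, arXiv:2505.02697.

\bibitem{RR} K.~Rajala and M.~Rasimus, \emph{Quasisymmetric Koebe uniformization with weak metric doubling measures}, arXiv:2005.01700.

\bibitem{Se} S.~Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\bibitem{TV} P.~Tukia and J.~V\"ais\"al\"a, \emph{Quasisymmetric embeddings of metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980), 97--114.

\bibitem{Va} J.~V\"ais\"al\"a, \emph{Quasim\"obius maps}, J. Analyse Math. \textbf{44} (1984/85), 218--234.

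\bibitem{Wi} K.~Wildrick, \emph{Quasisymmetric structures on surfaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 623--659; arXiv:0709.0795.

\end{thebibliography}
\end{document}
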